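\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\gF{\mathfrak{F}}
\def\gn{\mathfrak{n}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\1{\mathbf{1}}
\def\bra{\langle}
\def\ket{\rangle}
\def\spec{\mathrm{spec}}
\renewcommand\d{\mathrm{d}}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}
\newcommand\no[1]{\,:\!#1\!:\,}

\begin{document}

\title[Hydrogen binding energy to all orders]
{The Binding Energy for Hydrogen in Non-Relativistic QED to All Orders}
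\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Pauli-Fierz model with spin and a fixed ultraviolet cutoff of class $C^1$, we find the hydrogen binding energy through the order $\alpha^5$ in the fine-structure constant, including the Bethe logarithm. If the cutoff is smooth near the origin, we prove an asymptotic expansion to all orders in integer powers of $\alpha$ and $\log\alpha$. The self-energy and the renormalized mass have expansions without logarithms.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the problem studied by Barbaroux and Vugalter in \cite{BV}: the behaviour of the binding energy of a hydrogen-like atom in non-relativistic QED, for an electron with spin, as the fine-structure constant $\alpha$ tends to zero.

Without radiation field, an electron of mass $m$ is bound to a static nucleus of atomic number $Z$ with the energy $m(Z\alpha)^2/2$. With the field, the binding energy is the difference
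$$
 \Sigma_0-\Sigma
$$
between the bottoms of the spectra of the Pauli-Fierz operator without and with the Coulomb potential. Since Bethe \cite{Bethe} one expects the field to have two effects on it. The bare mass should be replaced by the renormalized one, and what is left should be a series in $\alpha$, $Z\alpha$ and $\log(Z\alpha)$ that begins with the Lamb shift, of order $\alpha(Z\alpha)^4\log(Z\alpha)$. Regular perturbation theory does not justify this picture, because $\Sigma$ sits at the edge of the continuous spectrum. Moreover, the atomic level spacing, of order $\alpha^2$, is much smaller than the self-energy, which has order $\alpha$ in the presence of spin.

Ground states were constructed in \cite{BFS,GLL}. Hainzl and Seiringer \cite{HS} computed the binding energy at fixed $Z\alpha$ with an error $\cO(\alpha^{3/2})$, and found that the first order term agrees with Bethe's formula for small $Z\alpha$. For $Z=1$ and a spinless electron, Barbaroux, Chen, Vougalter and Vugalter \cite{BCVV} reached the order $\alpha^5\log\alpha^{-1}$, with an error $o(\alpha^5\log\alpha^{-1})$. For an electron with spin, \cite{BV} gives the terms of order $\alpha^2$ and $\alpha^3$ with an error $\cO(\alpha^{3+1/6})$, and leaves the higher terms and the logarithm open. Expansions to arbitrary order are known in another scaling, where the ultraviolet cutoff is comparable to the Rydberg energy \cite{BFP,HH}. In that scaling no logarithm appears \cite{HH}.

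Here we prove the expected expansion to all orders, with or without spin, for a cutoff independent of $\alpha$ and uniformly in $Z\geq1$ as long as $Z\alpha$ is small. We also show that the renormalized mass has an asymptotic series in powers of $\alpha$ alone. Fr\"ohlich and Pizzo \cite{FP} raised the question of such an expansion and thought that it would probably contain logarithms.

The proof differs from the variational iteration of \cite{BCVV,BV}, and has three parts.

First, a form bound shows that photons of energy below $\tau$ change the ground state energy by $\cO(\tau^2)$. We may therefore use an infrared cutoff $\tau$ equal to a high power of $\alpha$.

Second, with this cutoff the energy is holomorphic in the charge in a disc of radius $c\tau^\epsilon$, for any $\epsilon>0$. Such a disc is much larger than $\sqrt\alpha$, so the Rayleigh-Schr\"odinger series is asymptotic. This part adapts the iterative perturbation theory of Pizzo \cite{Pizzo}; see \cite{BFP} for infrared scales that are powers of $\alpha$, and \cite{BBP} for a non-self-adjoint version. We need only about $1/\epsilon$ steps, and we postpone the Coulomb potential until the scale $(Z\alpha)^2$ is reached. In this way the large self-energy is never compared with the level spacing.

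Finally, each Rayleigh-Schr\"odinger coefficient is expanded in $Z\alpha$. Schwinger's formula \cite{Schwinger} turns it into a finite-dimensional integral, and we show that a product of commuting dilation operators almost annihilates the integrand. This argument is an elementary relative of Melrose's push-forward theorem \cite{Melrose} and of the method of regions \cite{BS}.

Section~\ref{S2} describes the model and states the results. Section~\ref{S3} treats the soft photons, and Section~\ref{S4} the analyticity in the charge. The infrared cutoff is removed in Section~\ref{S5}, the coefficients are expanded in Section~\ref{S6}, and the main theorem is proved in Section~\ref{S7}. The appendices contain the computation of the first coefficient and two technical lemmata.

\section{Model and main result}\label{S2}

The units are those of \cite{BV}: $\hbar=c=1$, and the bare electron mass is $1/2$. The state space is $L^2(\R^3)\otimes\C^2\otimes\gF$, where $\gF$ is the bosonic Fock space over $L^2(\R^3)\otimes\C^2$. We write $a^*_\lambda(k)$, $a_\lambda(k)$ for the creation and annihilation operators, and $H_f=\d\Gamma(|k|)$, $P_f=\d\Gamma(k)$ for the field energy and momentum. The fields are
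$$
 A(x)=\sum_{\lambda=1,2}\int\frac{\zeta(|k|)}{2\pi|k|^{1/2}}\,\varepsilon_\lambda(k)
 \big[e^{ikx}a_\lambda(k)+e^{-ikx}a^*_\lambda(k)\big]\d k,\qquad B=\mathrm{curl}\,A,
$$
with real orthonormal polarization vectors $\varepsilon_\lambda(k)\perp k$. The cutoff $\zeta:[0,\infty)\to\R$ is a fixed $C^1$ function supported in $[0,\Lambda]$, where $\Lambda\geq1$.

Put $g=\sqrt\alpha$, $\beta=Z\alpha$, $V=\beta/|x|$ and $P=-i\nabla_x$, and let $\sigma$ be the vector of Pauli matrices. The Pauli-Fierz operator is
$$
 \no{(P+gA(x))^2}+\gamma g\,\sigma\cdot B(x)+H_f-V,
$$
where the colons denote normal ordering. The constant $\gamma\in\R$ is arbitrary: $\gamma=1$ is the model of \cite{BV}, and $\gamma=0$ is the spinless model. Conjugation with $e^{iP_f\cdot x}$ turns this operator into
\begin{equation}\label{eq:H}
 H=T(P)-V,\qquad T(p)=\no{(p-P_f+gA)^2}+\gamma g\,\sigma\cdot B+H_f,
\end{equation}
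with $A=A(0)$ and $B=B(0)$. We set
$$
 \Sigma=\inf\spec(H),\qquad \Sigma_0=\inf\spec(T(P)),\qquad E(p)=\inf\spec(T(p)),
$$
and define the renormalized mass $m=m(\alpha)$ by
\begin{equation}\label{eq:mass}
 \frac1{2m}=\lim_{p\to0}\frac{E(p)-E(0)}{p^2}.
\end{equation}
This limit exists for small $\alpha$; see \cite{BCFS,Chen,FP} and Proposition~\ref{prop:mass} below.

Let $u_\beta$ be the normalized ground state of $h=P^2-V$, with eigenvalue $-\beta^2/4$. Let $\cL=P^2-1/|x|+1/4$, and let $\gn$ be the sum of the spectral measures of $\cL$ in the vectors $P_ju_1$, $j=1,2,3$. The Bethe logarithm is
$$
 \log k_0=4\int\omega\log(4\omega)\,\d\gn(\omega)\approx2.984 .
$$
We also need the constant
$$
 d_\zeta=\int_0^\infty\left[\Big(\frac{\zeta^2(t)}{(1+t)^2}\Big)'\log t+\frac{\zeta^2(t)}{(1+t)^3}
 +\gamma^2\,\frac{(2t^2-t)\,\zeta^2(t)}{(1+t)^5}\right]\d t .
$$

\begin{thm}\label{thm:main}
{\rm i)} As $\alpha\to0$, the self-energy and the renormalized mass have asymptotic power series $\Sigma_0\sim\sum_{n\geq1}s_n\alpha^n$ and $m\sim\sum_{n\geq0}m_n\alpha^n$. Here $m_0=\frac12$ and
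$$
 m_1=\frac4{3\pi}\int_0^\infty\zeta^2(t)\Big(\frac1{1+t}+\frac{\gamma^2t^2}{(1+t)^3}\Big)\d t .
$$

{\rm ii)} For every $\epsilon>0$ there is $\beta_0>0$ such that, uniformly for $0<\alpha\leq\beta\leq\beta_0$,
\begin{equation}\label{eq:main1}
 \Sigma_0-\Sigma=\frac m2\,\beta^2-\frac{2}{3\pi}\,\alpha\beta^4
 \Big(\zeta(0)^2\log\frac4{k_0\beta^2}-d_\zeta\Big)+\cO(\alpha\beta^{5-\epsilon}).
\end{equation}

{\rm iii)} Assume that $\zeta$ is $C^\infty$ on some interval $[0,t_0]$, $t_0>0$. There are polynomials $p_{n,j}$, depending only on $\zeta$ and $\gamma$, with the following property. For every $N\geq5$ and $\epsilon>0$ there is $\beta_0>0$ such that, uniformly for $0<\alpha\leq\beta\leq\beta_0$,
\begin{equation}\label{eq:main2}
 \Sigma_0-\Sigma=\frac m2\,\beta^2+\sum_{\substack{n\geq1,\ j\geq4\\ n+j\leq N}}
 \alpha^n\beta^j\,p_{n,j}(\log\beta)+\cO(\alpha\beta^{N-\epsilon}).
\end{equation}
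\end{thm}

For hydrogen we have $\beta=\alpha$, and the theorem takes the following form.

\begin{cor}\label{cor:main}
Let $Z=1$. For every $\epsilon>0$,
\begin{equation*}
\begin{split}
 \Sigma_0-\Sigma={}&\frac14\alpha^2+\frac{m_1}2\alpha^3+\frac{m_2}2\alpha^4
 -\frac{4\zeta(0)^2}{3\pi}\,\alpha^5\log\alpha^{-1}\\
 &+\Big[\frac{m_3}2+\frac2{3\pi}\Big(d_\zeta+\zeta(0)^2\log\frac{k_0}4\Big)\Big]\alpha^5+\cO(\alpha^{6-\epsilon}).
\end{split}
\end{equation*}
If $\zeta$ is $C^\infty$ near the origin, the remainder has a complete asymptotic expansion $\sum_{n\geq6}\alpha^nq_n(\log\alpha)$ with polynomials $q_n$.
\end{cor}

\begin{rem}
i) For $\gamma=1$, the number $m_1/2$ is the coefficient $e^{(1)}+e^{(1)}_{\rm Zeeman}$ of \cite{BV}. Each $m_n$ is the limit of the corresponding Rayleigh-Schr\"odinger coefficient of the mass as the infrared cutoff is removed.

ii) The logarithmic term does not depend on the spin. For $\zeta(0)=1$ its coefficient $-4/(3\pi)$ is the one in Bethe's formula with mass $1/2$. The arXiv version of \cite{BCVV} prints $-\frac1{3\pi}\|\cL^{1/2}\nabla u_1\|^2=-\frac1{12\pi}$. The computation in Appendix~\ref{A1} gives sixteen times this value.

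iii) The hypothesis of Theorem~\ref{thm:main}~iii) holds for the usual cutoffs, which equal $1$ near the origin. It cannot simply be dropped; see Proposition~\ref{prop:counter}.

iv) We do not claim that the series converge, and we do not determine the degrees of the polynomials beyond $p_{1,4}$.
\end{rem}

We close this section with notation and standard bounds. From now on $g$ and $\beta$ are independent parameters. Positive constants $c,C$ may depend on $\zeta$, $\gamma$ and on fixed exponents and orders, but not on $g$, $\beta$, $p$ or the infrared cutoff.

For $0\leq\tau\leq\Lambda$, let $\gF_\tau$ be the Fock space of photons with $|k|\geq\tau$, and $\Pi^0$ the projection onto its vacuum. Let $T_\tau(p)$ and $H_\tau$ be given by \eqref{eq:H} with $\gF_\tau$ in place of $\gF$. For real parameters we put
$$
 E_\tau(p)=\inf\spec(T_\tau(p)),\qquad S_\tau(\beta)=\inf\spec(H_\tau),\qquad
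 \mu_\tau=\tfrac12\partial_{p_1}^2E_\tau(0),
$$
the last one whenever it exists. Thus $S_0(\beta)=\Sigma$, $S_0(0)=\Sigma_0$, and $S_\tau(\beta)\leq S_\tau(0)=\inf_pE_\tau(p)\leq E_\tau(0)\leq0$. These energies are even in $g$, and $E_\tau$ is rotation invariant. The product of $\sigma_2$ with complex conjugation in momentum space has square $-1$ and commutes with $T_\tau(p)$ and $H_\tau$. Hence eigenvalues of finite multiplicity have even multiplicity (Kramers degeneracy, see \cite{LMS}).

Let $K$ stand for $T_\tau(p)$ or $H_\tau$, where $g$ and $p$ may be complex. Put $v=p-P_f+gA$ and, for $q\in\R^3$,
$$
 K[q]=K-2q\cdot v+q^2,\qquad K_0[q]=(\Re p-q-P_f)^2+H_f .
$$
For $K=H_\tau$, both $p$ and $\Re p$ are replaced by $P$. Thus $K[q]$ equals $T_\tau(p-q)$ in the first case, and is unitarily equivalent to $H_\tau$ in the second. Let $\eta$ be a small upper bound for $|g|+|\Im p|$, respectively $|g|+\beta$. The usual bounds on creation and annihilation operators and Hardy's inequality give
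\begin{equation}\label{eq:rel}
 \|(K[q]-K_0[q])\psi\|\leq C\eta\,\|(K_0[q]+1)\psi\| .
\end{equation}
So $K$ is a holomorphic family of type (A) in the sense of \cite{Kato}. The adjoint obeys the same bound, and hence $|\bra\psi,(K[q]-K_0[q])\psi\ket|\leq C\eta\bra\psi,(K_0[q]+1)\psi\ket$. In particular
\begin{equation}\label{eq:v}
 \Re K[q]\geq\tfrac12K_0[q]-C\eta,\qquad
 c\,\|(v-q)\psi\|^2\leq\Re\bra\psi,K[q]\psi\ket+C\eta\|\psi\|^2 .
\end{equation}
For real $p$ we also have $(p-P_f)^2+H_f\geq\min(p^2/4,|p|/2)$, because $|P_f|\leq H_f$.

For $0\leq\tau'<\tau$ we write $\gF_{\tau'}=\gF_\tau\otimes\gF'$ and mark the field operators on $\gF'$ by a prime. The operator $K'$, which is $K$ with the cutoff $\tau'$, equals $\tilde K+W$, where
\begin{equation}\label{eq:split}
 \tilde K=K[P_f']+H_f',\qquad W=2gA'\cdot(v-P_f')+g^2\no{A'^2}+\gamma g\,\sigma\cdot B' .
\end{equation}
The operator $\tilde K$ is a direct integral of the fibers $K[q]+r$, where $|q|\leq r$. We have $r=0$ on the vacuum of $\gF'$ and $r\geq\tau'$ on its complement. Finally,
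\begin{equation}\label{eq:soft}
\begin{split}
 \|A'\psi\|+\tau^{-1}\|B'\psi\|&\leq C\tau^{1/2}\|(H_f'+\tau)^{1/2}\psi\|,\\
 \|\no{A'^2}\psi\|&\leq C\tau\|(H_f'+\tau)\psi\| .
\end{split}
\end{equation}

\section{Two estimates on soft photons}\label{S3}

In this section all parameters are real, and $|g|+\beta$ is smaller than a fixed constant. The first estimate concerns the energy.

\begin{prop}\label{prop:soft}
For $\beta\geq0$ and $0\leq\tau'<\tau\leq\frac14$ we have $0\leq S_\tau(\beta)-S_{\tau'}(\beta)\leq C\tau^2$.
\end{prop}

The second concerns the mass. We include a proof because we need a rate, for every $\gamma$.

\begin{prop}\label{prop:mass}
There are $g_0,\tau_0>0$ such that for $|g|\leq g_0$ the limit \eqref{eq:mass} exists. With $\tau_j=2^{-j}\tau_0$ we have $\mu_{\tau_j}\geq\frac12$ and $|\mu_{\tau_j}-\frac1{2m}|\leq C\tau_j^{1/3}$ for all $j\geq0$.
\end{prop}

Both follow from one form bound.

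\begin{lem}\label{lem:form}
Let either $K=H_\tau$ and $S=S_\tau(\beta)$, or $K=T_\tau(p)$ and $S=S_\tau(0)$. If $0\leq\tau'<\tau\leq\frac14$ and $\sqrt\tau\leq\xi\leq1$, then
$$
 \pm W\leq C|g|\big(\xi(\tilde K-S)+\tau^2/\xi\big).
$$
\end{lem}

\begin{proof}
In both cases $K[q]\geq S$ for all $q$, that is,
\begin{equation}\label{eq:qv}
 2q\cdot v\leq K-S+q^2 .
\end{equation}
Hence $G:=\tilde K-S\geq H_f'$. Let $\chi=\1(H_f'\leq1)$, which commutes with $G$. On its range $P_f'^2\leq H_f'$, and the identity $K=2K[q]-K[2q]+2q^2$ gives $K-S\leq2G$ there.

The operator $A_j'$ acts on another tensor factor than $K$ and $v$. By the spectral theorem we may use \eqref{eq:qv} with $q$ equal to $\pm A_j'/\xi$ times the $j$-th unit vector. This and the Schwarz inequality give
$$
 \pm2A_j'v_j\leq\xi(K-S)+\xi^{-1}A_j'^2,\qquad \pm2A'\cdot P_f'\leq\xi P_f'^2+\xi^{-1}A'^2 .
$$
By \eqref{eq:soft}, the forms $A'^2$, $\pm\no{A'^2}$ and $\pm\sigma\cdot B'$ are at most $C\tau(H_f'+\tau)$. Since $\tau/\xi\leq\xi$, the claim holds for $\chi W\chi$.

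The operator $W$ changes $H_f'$ by at most $2\tau\leq\frac12$. So $W-\chi W\chi$ acts within the subspace $H_f'\geq\frac12$, where $G+1\leq3G$. By \eqref{eq:v}, \eqref{eq:soft} and $S\leq0$,
$$
 |\bra\phi,W\psi\ket|\leq C|g|\sqrt\tau\,\|(G+1)^{1/2}\phi\|\,\|(G+1)^{1/2}\psi\| .
$$
Therefore $\pm(W-\chi W\chi)\leq C|g|\sqrt\tau\,G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
States without photons in $\gF'$ have $\bra\psi,W\psi\ket=0$, which gives the first inequality. The second is Lemma~\ref{lem:form} with $\xi=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Write $S_\tau=S_\tau(0)$ and let $\tau$ be small. We say that $\tau$ has the gap property if $E_\tau(0)$ is a double eigenvalue of $T_\tau(0)$ at distance at least $\tau/2$ from the rest of the spectrum. We call $\tau$ good if in addition $E_\tau(0)=S_\tau$.

\underline{Step 1.} Assume the gap property and $E_\tau(0)\leq S_\tau+\tau$. By \eqref{eq:qv} with $p=0$ and $|q|=\sqrt\tau$,
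$$
 \pm2v_j\leq\tau^{-1/2}\big(T_\tau(0)-E_\tau(0)+2\tau\big).
$$
We apply analytic perturbation theory for forms to $T_\tau(p)=T_\tau(0)+2p\cdot v+p^2$. The double eigenvalue does not split, by Kramers degeneracy. So $E_\tau$ extends holomorphically to $|p|<2c\sqrt\tau$, with $|E_\tau(p)-E_\tau(0)|\leq\tau$. Rotation invariance and Cauchy's estimates give $|\mu_\tau|\leq C$ and, for $|p|\leq c\sqrt\tau$,
\begin{equation}\label{eq:local}
 E_\tau(p)=E_\tau(0)+\mu_\tau p^2+\cO(|p|^4/\tau),\qquad|\nabla E_\tau(p)|\leq C\sqrt\tau .
\end{equation}

\underline{Step 2.} Let $\tau$ be good, $0\leq\tau'<\tau$ and $|p|\leq2\tau^{2/3}$. Then $E_\tau(p)-S_\tau\leq C\tau^{4/3}$. It follows that $E_\tau(p-q)+|q|\geq E_\tau(p)$ for $|q|\geq\tau$, and the same holds for $|q|\leq\tau$ by the gradient bound. Thus $\tilde K\geq E_\tau(p)$ for $K=T_\tau(p)$. Lemma~\ref{lem:form} with $\xi=\tau^{1/3}$ gives $0\leq E_\tau(p)-E_{\tau'}(p)\leq C\tau^{5/3}$. With \eqref{eq:local} we obtain
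\begin{equation}\label{eq:annulus}
 E_{\tau'}(p)-E_{\tau'}(0)=\big(\mu_\tau+\cO(\tau^{1/3})\big)p^2\qquad(\tau^{2/3}\leq|p|\leq2\tau^{2/3}).
\end{equation}

\underline{Step 3.} Fix $\tau_0$ small in terms of the above constants. For $g_0$ small, regular perturbation theory gives the gap property at $\tau_0$ and $\mu_{\tau_0}\geq\frac34$. By \eqref{eq:v} we may also assume that $S_{\tau_0}\geq-\tau_0$, and that $E_\tau(p)>0$ for all $\tau$ and all $|p|\geq\tau_0^{2/3}$. Then $\tau_0$ is good by \eqref{eq:local}.

Suppose that $\tau_0,\dots,\tau_j$ are good, and take $\tau=\tau_j$, $\tau'=\tau/2$, $K=T_\tau(0)$. The operator $\tilde K$ has the double eigenvalue $S_\tau$, and the rest of its spectrum is at least $S_\tau+\tau'$. The first two min-max values of $K'$ are at most $S_\tau$. By Lemma~\ref{lem:form} with $\xi=\sqrt\tau$, the third is at least $S_\tau+\tau'-C\tau^{3/2}$. By Kramers degeneracy $\tau'$ has the gap property. Also $E_{\tau'}(0)\leq S_\tau\leq S_{\tau'}+C\tau^2$, so Step 1 applies to $\tau'$.

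Comparing \eqref{eq:local} for $\tau'$ with \eqref{eq:annulus}, we find $|\mu_{\tau_{j+1}}-\mu_{\tau_j}|\leq C\tau_j^{1/3}$. The same bound holds at the earlier steps, so $\mu_{\tau_i}\geq\frac12$ for $i\leq j+1$. Now $E_{\tau'}(p)\geq E_{\tau'}(0)$ follows from \eqref{eq:local} if $|p|\leq\tau_j^{2/3}$, and from \eqref{eq:annulus} with $\tau=\tau_0,\dots,\tau_j$ if $\tau_j^{2/3}\leq|p|\leq\tau_0^{2/3}$. Hence $\tau_{j+1}$ is good.

Thus all $\tau_j$ are good, and $\mu_{\tau_j}$ converges at the stated rate. By \eqref{eq:annulus} with $\tau'=0$, its limit is the limit in \eqref{eq:mass}.
\end{proof}

\section{Analyticity in the charge}\label{S4}

\begin{prop}\label{prop:analytic}
For every $\epsilon\in(0,1)$ there are $c,C>0$ and $L\geq1$ such that the following holds.

{\rm i)} For $0<\tau\leq1$, the functions $S_\tau(0)$ and $1/\mu_\tau$ of $g$ extend holomorphically to $|g|<c\tau^\epsilon$ and are bounded there by $C$.

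{\rm ii)} The same is true for $S_\tau(\beta)$ if $0<\beta\leq c$ and $0<\tau\leq\beta^2$.

{\rm iii)} If $0<\beta\leq c$, $L\beta^2\leq\tau\leq2L\beta^2$, and $g$ is real with $|g|<c\tau^\epsilon$, then
$$
 \Big|S_\tau(0)-S_\tau(\beta)-\frac{\beta^2}{4\mu_\tau}\Big|\leq C\beta^4 .
$$
\end{prop}

The proof needs three lemmata and is given at the end of the section. For $K=T_\tau(p)$ we put $\eta=|g|+|p|$ and consider complex parameter sets $\cU=\{|g|<c,\ |p|<c'\}$. For $K=H_\tau$ we fix $\beta$, put $\eta=|g|+\beta$, and consider discs $\cU=\{|g|<c\}$.

\begin{defn}
Let $M\geq1$. The family $K$ is $M$-regular on $\cU$ if it has an isolated eigenvalue $E$ with Riesz projection $\Pi$ of rank two, both holomorphic on $\cU$, such that
$$
 K\Pi=E\Pi,\qquad|E|\leq M\eta,\qquad\|\Pi\|\leq M,
$$
and the reduced resolvent exists for $\Re s\geq-\tau/M$ and satisfies there
$$
 \|(K-E+s)^{-1}(1-\Pi)\|\leq\frac M{|s|+\tau}.
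$$
\end{defn}

For real parameters, $E$ is then the bottom of the spectrum. The essential point of the next lemma is that $M'$ does not depend on the ratio $\tau'/\tau$.

\begin{lem}\label{lem:step}
For every $M$ there are $M'$ and $\eta_0>0$ with the following property. Let $0<\tau'<\tau\leq\Lambda$ and let $K$ be $M$-regular on $\cU$. If $\eta\leq\eta_0$ and $|g|\leq\eta_0\tau'/\tau$ on $\cU$, then $K'$ is $M'$-regular on $\cU$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $M$. Whenever $R=(K[q]+z)^{-1}$ exists, \eqref{eq:v} gives
\begin{equation}\label{eq:vR}
 \|(v-q)R\|^2\leq C\|R\|+C(|z|+\eta)\|R\|^2 .
\end{equation}
Put $a=\tau'/(4M)$ and $\Omega=\{s:\Re s\geq-2a,\ |s|\geq a\}$.

\underline{Step 1.} We show that $R_{q,r}=(K[q]+r-E+s)^{-1}$ satisfies
\begin{equation}\label{eq:fiber}
 \|R_{q,r}\|\leq C/(|s|+r)
\end{equation}
for $|q|\leq r$, $r\geq\tau'$ and $\Re s\geq-2a$. Here $\Re(s+r)\geq r/2$ and $|s|+r\leq5|s+r|$. So \eqref{eq:fiber} holds for $q=0$ by regularity. By \eqref{eq:vR},
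$$
 \|(2q\cdot v-q^2)R_{0,r}\|\leq C(\sqrt r+\sqrt\eta+r).
$$
Hence a Neumann series gives \eqref{eq:fiber} for $r\leq r_0$, if $r_0$ and $\eta_0$ are small. For $r>r_0$ and $\eta_0$ small in terms of $r_0$, the number $z=r-E+s$ has $\Re z\geq r/4$ and $|z|\geq c(|s|+r)$. By \eqref{eq:rel},
$$
 \|(K[q]-K_0[q])(K_0[q]+z)^{-1}\|\leq C\eta(1+4/r_0)\leq\tfrac12,
$$
and \eqref{eq:fiber} follows again. It also holds for $q=0$, $r=0$ and $s\in\Omega$.

\underline{Step 2.} By Step 1, $\tilde R(s)=(\tilde K-E+s)^{-1}$ exists on $\Omega$ and has norm at most $C/|s|$. Its Riesz projection $\tilde\Pi$ for the circle $|s|=a$ is the product of $\Pi$ with the vacuum projection of $\gF'$. From \eqref{eq:soft}, \eqref{eq:vR} and \eqref{eq:fiber} we get, for $s\in\Omega$,
\begin{equation*}
\begin{split}
 \|W\tilde R(s)\|&\leq C|g|\sup_{r\geq0}\left[\frac{\sqrt{\tau(r+\tau)}}{|s|+r}
 +\sqrt{\frac{\tau(r+\tau)}{|s|+r}}+\frac{\tau(r+\tau)}{|s|+r}\right]\\
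 &\leq C|g|\sup_{r\geq0}\frac{r+\tau}{r+a}\leq C|g|\frac\tau{\tau'} .
\end{split}
\end{equation*}
So $R'(s)=(K'-E+s)^{-1}$ exists on $\Omega$, and
\begin{equation}\label{eq:Rprime}
 \|R'(s)\|\leq\frac C{|s|},\qquad\|R'(s)-\tilde R(s)\|\leq\frac{C|g|\tau}{\tau'|s|}.
\end{equation}

\underline{Step 3.} The projection $\Pi'=\frac1{2\pi i}\oint_{|s|=a}R'(s)\,\d s$ is holomorphic on $\cU$. It has rank two, since $\|\Pi'-\tilde\Pi\|\leq C\eta_0<1$. Put $E'=\frac12\mathrm{tr}(K'\Pi')$. The identity $K'\Pi'=E'\Pi'$ holds for real parameters by Kramers degeneracy, and hence on $\cU$. From
$$
 (E'-E)\Pi'=-\frac1{2\pi i}\oint_{|s|=a}s\,\big(R'(s)-\tilde R(s)\big)\,\d s
$$
we get $|E'-E|\leq C|g|\tau\leq a/2$. The function $R'(s)(1-\Pi')$ is holomorphic inside the circle. By the maximum principle and \eqref{eq:Rprime}, its norm is at most $C/(|s|+\tau')$ for all $\Re s\geq-2a$. A shift of $s$ by $E'-E$ completes the proof.
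\end{proof}

We now fix $\epsilon$. In the next two lemmata $\delta>0$ is a small parameter, and $C$ does not depend on it.

\begin{lem}\label{lem:free}
There are $c_1,p_0>0$ such that, for $0<\tau\leq1$, the family $T_\tau(p)$ is $C$-regular on $\{|g|<c_1\tau^\epsilon,\ |p|<2p_0\}$. Denote its eigenvalue and projection by $E_\tau(p)$ and $\Pi(p)$. If $|g|<\delta c_1\tau^\epsilon$ and $|p|\leq p_0$, then
\begin{align}
 |E_\tau(p)-E_\tau(0)-p^2|&\leq C\delta|p|^2, & \|\Pi(p)-\Pi^0\|&\leq C\delta,\label{eq:free1}\\
 |E_\tau(p)-E_\tau(0)-\mu_\tau p^2|&\leq C|p|^4, & \|\Pi(p)-\Pi(0)\|&\leq C|p| .\label{eq:free2}
\end{align}
For these $g$, for $p\in\R^3$ and for $\Re s>0$, the resolvent $\cR(p)=(T_\tau(p)-E_\tau(0)+s)^{-1}$ satisfies
\begin{align}
 \|\cR(p)\|&\leq\frac C{|s|+\min(p^2,|p|)},\label{eq:free3}\\
 \Big\|\cR(p)-\frac{\Pi^0}{p^2+s}\Big\|&\leq\frac{C\delta}{p^2+|s|}+\frac C{p^2+\tau}\qquad(|p|\leq p_0).\label{eq:free4}
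\end{align}
If $g$ is also real, then $E_\tau(0)=S_\tau(0)$.
\end{lem}

\begin{proof}
At $\tau=\Lambda$ there is no interaction. For $|p|<\frac14$, the values of $T_\Lambda(p)-p^2=H_f+P_f^2-2p\cdot P_f$ off the vacuum lie in $\{\Re z\geq\max(\Lambda/2,|\Im z|)\}$. So this family is regular, with $E=p^2$ and $\Pi=\Pi^0$. Apply Lemma~\ref{lem:step} $n=\lceil1/\epsilon\rceil$ times, each time with the ratio $(\tau/\Lambda)^{1/n}\geq(\tau/\Lambda)^\epsilon$. The number of steps does not depend on $\tau$, and so neither do the resulting constants. This proves the first claim.

Cauchy's estimates and rotation invariance give \eqref{eq:free2}. The functions in \eqref{eq:free1} vanish at $g=0$, and the first one vanishes to second order at $p=0$. So the Schwarz lemma gives \eqref{eq:free1}.

For real $|p|\leq p_0$, the number $s'=s+E_\tau(p)-E_\tau(0)$ has $\Re s'>0$ and $|s'|\geq c(p^2+|s|)$. By regularity, $\|\cR(p)-\Pi(p)/s'\|\leq C/(|s'|+\tau)$. This gives \eqref{eq:free3} and \eqref{eq:free4} for such $p$. For $|p|>p_0$ we have $(p-P_f)^2+H_f\geq c|p|$. Since $|E_\tau(0)|\leq C|g|$, the bound \eqref{eq:free3} follows from \eqref{eq:rel} by a Neumann series. For real $g$, the existence of $\cR(p)$ for all $s>0$ shows that $T_\tau(p)\geq E_\tau(0)$ for all $p$.
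\end{proof}

Next we add the Coulomb potential, at an infrared cutoff comparable to $\beta^2$.

\begin{lem}\label{lem:atom}
If $\delta$ is small enough, there are $M$ and $\beta_1>0$, depending on $\delta$, such that for $\beta\leq\beta_1$ and $\beta^2/\delta^2\leq\tau\leq2\beta^2/\delta^2$ the family $H_\tau$ is $M$-regular on $|g|<\delta c_1\tau^\epsilon$. Its eigenvalue lies within $\beta^2/16$ of $E_\tau(0)-\beta^2/4$.
\end{lem}

\begin{proof}
Let $\Re s\geq\beta^2/8$ and $|s-\beta^2/4|\geq\beta^2/16$. Write $\cR=\cR(P)$ and $\cR_0=\Pi^0(P^2+s)^{-1}$. We use \eqref{eq:free4} for $|p|\leq p_0$, and \eqref{eq:free3} with $\beta\leq\delta$ for $|p|>p_0$. This gives
$$
 \big\|\,|P|^j(\cR-\cR_0)\big\|\leq C\delta\beta^{j-2}\qquad(0\leq j\leq1).
$$
By Kato's inequality $V\leq\frac\pi2\beta|P|$ and \eqref{eq:free3},
\begin{equation}\label{eq:BS}
\begin{split}
 &\|V^{1/2}(\cR-\cR_0)V^{1/2}\|\leq C\delta,\\
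 &\|V^{1/2}(\cR-\cR_0)\|\leq C\delta/\beta,\qquad\|V^{1/2}\cR\|\leq C|s|^{-1/2} .
\end{split}
\end{equation}
The last two bounds also hold with $V^{1/2}$ on the right.

Apart from $-\beta^2/4$, the spectrum of $h$ lies in $[-\beta^2/16,\infty)$. By scaling,
$$
 (1-V^{1/2}\cR_0V^{1/2})^{-1}=1+V^{1/2}(h+s)^{-1}V^{1/2}\,\Pi^0
$$
is bounded uniformly in $s$ and $\beta$. Hence, for small $\delta$,
$$
 (H_\tau-E_\tau(0)+s)^{-1}=\cR+\cR V^{1/2}(1-V^{1/2}\cR V^{1/2})^{-1}V^{1/2}\cR
$$
exists, has norm at most $C/|s|$, and differs from $(h+s)^{-1}\Pi^0$ by at most $C\delta\beta^{-2}$. Its Riesz projection for the circle $|s-\beta^2/4|=\beta^2/16$ therefore has rank two. Kramers degeneracy and the maximum principle complete the proof as in Step 3 of Lemma~\ref{lem:step}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Fix a small $\delta$ and put $L=\delta^{-2}$. Part i) is contained in Lemma~\ref{lem:free}, since $|\mu_\tau-1|\leq C\delta$. For ii), start from Lemma~\ref{lem:atom} at the cutoff $L\beta^2\leq1$. Then apply Lemma~\ref{lem:step} $n=\lceil1/\epsilon\rceil$ times, with the ratio $(\tau/L\beta^2)^{1/n}\geq\tau^\epsilon$.

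For iii), put $s=S_\tau(0)-S_\tau(\beta)$. By Lemmata~\ref{lem:free} and~\ref{lem:atom}, $s\in[\beta^2/8,\beta^2/2]$, and $H_\tau-E_\tau(0)+s$ is nonnegative with a zero mode. By the Birman-Schwinger principle, $\cK=V^{1/2}\cR V^{1/2}$ has norm $1$. We compare it with
$$
 \cK_1=V^{1/2}(\mu_\tau P^2+s)^{-1}V^{1/2}\otimes\Pi(0).
$$
From the spectrum of hydrogen, the nonzero spectrum of $\cK_1$ consists of the eigenvalues $\nu/n$, $n\geq1$, where $\nu=\beta/(2\sqrt{\mu_\tau s})$. The projection for $n=1$ is $Q=|\phi\ket\bra\phi|\otimes\Pi(0)$. Here $\phi$ is the normalized multiple of $|x|^{-1/2}e^{-\kappa|x|}$ with $\kappa^2=s/\mu_\tau$, and $\|V^{1/2}\phi\|^2=2\kappa\beta\leq C\beta^2$.

Write $Y=\cK-\cK_1=V^{1/2}F(P)V^{1/2}$. Then $\|Y\|\leq C\delta$ by \eqref{eq:BS} and \eqref{eq:free1}. For $|p|\leq p_0$, with $s'$ as in the proof of Lemma~\ref{lem:free},
$$
 F(p)\Pi(0)=\Big(\frac1{s'}-\frac1{\mu_\tau p^2+s}\Big)\Pi(0)
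 +(1-\Pi(p))\Big(\cR(p)-\frac1{s'}\Big)(1-\Pi(p))\Pi(0).
$$
By \eqref{eq:free2} the first term is bounded, and $\|(1-\Pi(p))\Pi(0)\|\leq C|p|$. With \eqref{eq:free3}, which also covers $|p|>p_0$, we get for all $p$
$$
 \|\Pi(0)F(p)\Pi(0)\|\leq C,\qquad\|F(p)\Pi(0)\|\leq C/(|p|+\beta).
$$
Hence $\|QYQ\|\leq C\beta^2$ and, by Kato's inequality, $\|YQ\|\leq C\beta$. The gap $\nu/2$ below the top eigenvalue of $\cK_1$ is much larger than $\|Y\|$. So the Schwarz inequality gives
$$
 |1-\nu|=\big|\|\cK\|-\nu\big|\leq\|QYQ\|+C\|YQ\|^2\leq C\beta^2 .
$$
Since $s=\beta^2/(4\mu_\tau\nu^2)$, this proves iii).
\end{proof}

\section{Removal of the infrared cutoff}\label{S5}

Put $\cE_\tau=S_\tau(0)-S_\tau(\beta)$, so that $\cE_0=\Sigma_0-\Sigma$. For $\tau>0$, let $s_n(\tau)$, $m_n(\tau)$ and $b_n(\beta,\tau)$ be the Taylor coefficients of $g^{2n}$ in $S_\tau(0)$, $1/(2\mu_\tau)$ and $\cE_\tau$. They are given by ordinary Rayleigh-Schr\"odinger theory.

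\begin{prop}\label{prop:RS}
Let $n\geq0$, $N\geq1$ and $\epsilon>0$, and let $\beta$ be small in terms of these. The limits $s_n$, $m_n$, $b_n(\beta)$ of the above coefficients as $\tau\to0$ exist, and
\begin{align}
 &|s_n(\tau)-s_n|+|b_n(\beta,\tau)-b_n(\beta)|\leq C\tau^{2-\epsilon}\qquad(\tau\leq\beta^2),\label{eq:rate}\\
 &b_n(\beta)=\tfrac12m_n\beta^2+\cO(\beta^{4-\epsilon}).\label{eq:bn}
\end{align}
Moreover, for $g^2=\alpha\leq\beta$,
\begin{equation}\label{eq:series}
 \Big|\Sigma_0-\sum_{n<N}s_n\alpha^n\Big|+\Big|m-\sum_{n<N}m_n\alpha^n\Big|
 +\Big|\Sigma_0-\Sigma-\sum_{n<N}b_n(\beta)\alpha^n\Big|\leq C\alpha^N .
\end{equation}
\end{prop}

The following lemma transfers estimates from real $g$ to Taylor coefficients.

\begin{lem}\label{lem:coeff}
Let $a>0$ and $0<\tau\leq1$. Let $f$ be holomorphic and bounded by $C$ in $|g|<c\tau^\epsilon$, and let $|f(g)|\leq C\tau^a$ for real $g$. Then $|f^{(n)}(0)|\leq C'\tau^{a-2n\epsilon}$, with $C'$ independent of $\tau$.
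\end{lem}

\begin{proof}
Take $l\geq\max(n,a/\epsilon)$. For $|g|\leq c\tau^{2\epsilon}/2$, the Taylor polynomial of degree $l$ differs from $f$ by $\cO(\tau^{l\epsilon})$. So it is $\cO(\tau^a)$ on the real interval $|g|\leq c\tau^{2\epsilon}/2$. Rescale this interval to $[-1,1]$ and use the equivalence of norms on polynomials of degree at most $l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:RS}]
We use Proposition~\ref{prop:analytic} with an exponent $\epsilon'$ much smaller than $\epsilon/(n+1)$. By Proposition~\ref{prop:soft}, Lemma~\ref{lem:coeff} applies with $a=2$ to $S_\tau(0)-S_{\tau'}(0)$ and $\cE_\tau-\cE_{\tau'}$, for $\tau/2\leq\tau'\leq\tau\leq\beta^2$. Summing over dyadic scales, we get the limits $s_n$, $b_n(\beta)$ and the bound \eqref{eq:rate}.

By Proposition~\ref{prop:soft} and Proposition~\ref{prop:analytic}~iii),
\begin{equation}\label{eq:Emu}
 \cE_{\beta^2}-\frac{\beta^2}{4\mu_\tau}=\cO(\beta^4)
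 \qquad(L\beta^2\leq\tau\leq2L\beta^2,\ g\in\R,\ |g|<c\beta^{2\epsilon'}).
\end{equation}
Lemma~\ref{lem:coeff} gives $b_n(\beta,\beta^2)=\frac12m_n(\tau)\beta^2+\cO(\beta^{4-\epsilon})$ for all these $\tau$. The left side does not depend on $\tau$, and $\beta$ is arbitrary. Hence $|m_n(\tau)-m_n(\tau')|\leq C\tau^{1-\epsilon/2}$ for small $\tau\leq\tau'\leq2\tau$. So $m_n$ exists, $|m_n(\tau)-m_n|\leq C\tau^{1-\epsilon/2}$, and \eqref{eq:bn} follows from \eqref{eq:rate}.

For \eqref{eq:series}, choose $\tau=\tau_j\in(\alpha^{3N}/2,\alpha^{3N}]$, so that $\tau\leq\beta^2$. By Propositions~\ref{prop:soft} and~\ref{prop:mass}, the quantities $\Sigma_0$, $m$, $\cE_0$ differ from $S_\tau(0)$, $1/(2\mu_\tau)$, $\cE_\tau$ by $\cO(\alpha^N)$. The coefficients with $n<N$ differ from their limits by $\cO(\alpha^N)$ as well. By Proposition~\ref{prop:analytic} with $\epsilon'=1/(12N^2)$, the Taylor remainders are $\cO(\alpha^N\tau^{-2N\epsilon'})=\cO(\alpha^{N-1/2})$. This proves \eqref{eq:series} with the error $\alpha^{N-1/2}$. The coefficients are bounded, so replacing $N$ by $N+1$ gives the claim.
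\end{proof}

\section{Expansion of the coefficients}\label{S6}

In this section $\zeta$ is $C^\infty$ near the origin, and $n\geq1$ is fixed.

\begin{prop}\label{prop:phg}
For every integer $N$, the function $b_n(\beta)$ is, up to $\cO(\beta^{N+1/2})$, a finite linear combination of the functions $\beta^j(\log\beta)^l$ with integers $j\leq N$ and $l\geq0$.
\end{prop}

For $0<\theta<1$ we put
$$
 (Df)(\beta)=f(\theta\beta),\qquad Q_J(x)=\prod_{|j|\leq J}(x-\theta^j)^J .
$$
The operator $Q_J(D)$ annihilates $\beta^j(\log\beta)^l$ for $|j|\leq J$ and $l<J$. By Lemma~\ref{lem:difference}, it suffices to find for each $N$ an integer $J$ such that, for every $\theta$,
\begin{equation}\label{eq:goal}
 Q_J(D)b_n=\cO(\beta^N).
\end{equation}
We first write $b_n$ in terms of integrals, then study their integrands, and finally prove \eqref{eq:goal}.

\subsection{Reduction to finite-dimensional integrals}
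We use Schwinger's formula \cite{Schwinger} in the following form. Let $\omega>0$ and $q\in\R^3$, and put
$$
 \kappa^2=\frac{\beta^2}4+\omega,\quad\Delta(p)=(p-q)^2+\kappa^2,\quad
 \nu=\frac\beta{2\kappa},\quad w=\frac{2\kappa|p-p'|}{\sqrt{\Delta(p)\Delta(p')}} .
$$
Then $0<\nu<1$ and $0\leq w\leq2$. The momentum space kernel of $((P-q)^2-V+\kappa^2)^{-1}$ is
\begin{equation}\label{eq:Schwinger}
 \frac{\delta(p-p')}{\Delta(p)}+\frac{\beta\kappa^2}{2\pi^2\omega}\,
 \frac{\Theta(\nu,w)}{\Delta(p)\,|p-p'|^2\,\Delta(p')},
\end{equation}
where
\begin{equation}\label{eq:Theta}
 \Theta(\nu,w)=(1-\nu^2)\Big(1+\nu w^2\int_0^1\frac{r^{-\nu}\,\d r}{(1-r)^2+rw^2}\Big).
\end{equation}
The function $\Theta$ is bounded on this range, by Lemma~\ref{lem:Theta}.

Let $\tau=\rho\beta^2$ with $0<\rho\leq\frac18$, and write $H_\tau=H^{(0)}+gW_1+g^2W_2$. The lowest eigenvalue $-\beta^2/4$ of $H^{(0)}$ has the projection $\Pi_u=|u_\beta\ket\bra u_\beta|\otimes\Pi^0$ and the gap $\tau$. Let $\hat R$ be its reduced resolvent. By \cite[Section II.2.2]{Kato}, the coefficient of $g^{2n}$ in $S_\tau(\beta)$ is a linear combination of traces of products in which factors $W_i$ alternate with factors $\Pi_u$ or $\hat R^l$, $l\geq1$. Each product contains at least one $\Pi_u$.

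For $0<\omega_0\leq\tau$ we replace $\hat R$ by
$$
 (H^{(0)}+\beta^2/4+\omega_0)^{-1}-\omega_0^{-1}\Pi_u .
$$
By \eqref{eq:rel} and the resolvent identity, this changes the traces by $\cO(\omega_0\tau^{-C_0})$, with an integer $C_0$ depending only on $n$. We take $\omega_0=\rho^{C_0+1}\beta^2$.

Now we move all annihilation operators to the right, using $a_\lambda(k)F(H_f,P_f)=F(H_f+|k|,P_f+k)a_\lambda(k)$, and sum over spins and polarizations. This leaves integrals over $n$ photon momenta $k_1,\dots,k_n$. The resolvents in them have the kernels \eqref{eq:Schwinger}, with
$$
 q=q_I=\sum_{i\in I}k_i,\qquad\omega=\omega_I=\omega_0+\sum_{i\in I}|k_i|,\qquad I\subset\{1,\dots,n\}.
$$
We denote the corresponding $\kappa$, $\Delta$ by $\kappa_I$, $\Delta_I$. Also $\hat u_\beta(p)=c\beta^{5/2}(p^2+\beta^2/4)^{-2}$, and these factors come in pairs. With \eqref{eq:rate} we obtain, uniformly in $\rho$,
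\begin{equation}\label{eq:integrals}
 b_n(\beta)=s_n+\sum_f\int f(z)\,\d k\,\d p+\cO(\rho\beta^{-2C_0}),
\end{equation}
where the sum is finite and $z=(\beta,k_1,\dots,k_n,p_1,\dots,p_r)$. Each $f$ is a constant times a product of
\begin{itemize}
\item[(a)] the factors $\zeta(|k_i|)^2\,\1(|k_i|\geq\rho\beta^2)$, $i=1,\dots,n$;
\item[(b)] components of the $k_i$ and $p_j$, and integer powers of $\rho$, $\beta$, $|k_i|$;
\item[(c)] integer powers of $\omega_I$, $\kappa_I^2$, $\Delta_I(p_j)$, $p_j^2+\beta^2/4$, $|p_j-p_l|^2$;
\item[(d)] factors $\Theta(\nu,w)$, with $\nu$ and $w$ formed from these quantities as above.
\end{itemize}

Let $\bar f$ be $|f|$ with each $\Theta$ replaced by $1$ and each $\zeta^2$ replaced by $\1_{[0,\Lambda]}$. Then
\begin{equation}\label{eq:majorant}
 \int\bar f(z)\,\d k\,\d p\leq C(\rho\beta)^{-C_1},
\end{equation}
with $C_1$ depending only on $n$. Indeed $\omega_I\geq\omega_0$ and $\Delta_I(p)\geq c\beta^2(1+p^2)$, and each vertex $W_i$ carries at most one component of $P$. The function $(1+|p|)^{-3}$ is in $L^2$, and the kernel $|p-p'|^{-2}(1+|p'|)^{-1}$ defines a bounded operator on $L^2$ by Hardy's inequality. This bounds the $p$-integrals, and the $k_i$ range over a bounded set.

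\subsection{Separated scales}
We call $|k_i|^{1/2}$ the scale of $k_i$, and $|p_j|$ the scale of $p_j$. Let $X$ be a subset of the $n+r$ momentum variables. For $y>0$, the point $y\cdot_Xz$ is obtained from $z$ by
$$
 \beta\mapsto y\beta,\qquad k_i\mapsto y^2k_i\quad(k_i\in X),\qquad p_j\mapsto yp_j\quad(p_j\in X).
$$
The other variables and $\rho$ are kept fixed. We say that $X$ is a \emph{$t$-cut} at $z$ if there is $\ell\in[\beta,t]$ such that the variables in $X$ have scales at most $\ell$, and the others have scales at least $\ell/t$.

\begin{lem}\label{lem:cut}
For every $N'$ there is $J$ with the following property. Let $0<y_0<1$, let $t$ be small, and let $X$ be a $t$-cut at $z$. Then on $[y_0,1]$ the function $y\mapsto f(y\cdot_Xz)$ differs by at most $Ct^{N'}\bar f(z)$ from a linear combination of $y^j(\log y)^l$, $|j|\leq J$, $l<J$. The constant $C$ may depend on $N'$ and $y_0$, but not on $z$, $t$, $\rho$.
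\end{lem}

\begin{proof}
Call $U$ a unit if it is holomorphic in $|y|\leq t^{-1/2}$ and $|U(y)-1|\leq Ct^{1/2}$ there. Products, quotients and square roots of units are units. We claim that each quantity in (c), evaluated at $y\cdot_Xz$, has the form $\lambda y^aU(y)$ with $\lambda>0$ independent of $y$, $a\in\{0,2\}$ and a unit $U$.

Suppose first that all its variables belong to $X$. Then it is exactly homogeneous of degree two, unless it is $\Delta_I(p_j)$. That one becomes
$$
 y^2\big[(p_j-yq_I)^2+\kappa_I^2\big]=y^2(p_j^2+\kappa_I^2)\big(1+\cO(|y|\kappa_I)\big),
$$
because $|q_I|\leq\kappa_I^2$ and $\kappa_I\leq Ct$. Next, $|p_j-p_l|^2$ is constant if neither variable belongs to $X$. In all other cases the quantity is a polynomial in $y$ whose value $\lambda$ at $y=0$ is at least $(\ell/t)^2$. It differs from $\lambda$ by $\cO(\sqrt\lambda\,|y|\ell+|y|^2\ell^2)=\cO(\lambda t^{1/2})$. This proves the claim.

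Consequently $\nu$ and $w$ also have the form $\lambda y^aU(y)$, with integers $a$. They are bounded by $1$ and $2$ for all real $y\in(0,t^{-1/2}]$. This forces $a\geq0$ and $\lambda\leq Ct^{a/2}$. On the disc $|y|\leq t^{-1/4}$, therefore, $\nu$ stays close to $[0,1]$. For $w$ there are two cases. If $a=0$ and $\lambda\geq\frac14$, then $w$ stays close to $[\frac14,2]$. Otherwise $|w|\leq\frac13$ and $|w|^2\leq C\lambda$ on the disc. Then $w^2\log\lambda$ is bounded, and $\log w=\log\lambda+\log U+a\log y$. In both cases Lemma~\ref{lem:Theta} gives $\Theta=F_0(y)+F_1(y)\log y$, with $F_0$, $F_1$ holomorphic and uniformly bounded on the disc.

The factors (b) are homogeneous in $y$, and the characteristic functions in (a) do not depend on $y\leq1$. Hence
$$
 f(y\cdot_Xz)=\bar f(z)\,y^a\sum_lF_l(y)(\log y)^l\prod_{k_i\in X}\zeta(y^2|k_i|)^2 .
$$
Here the integer $a$ and the number of terms are bounded in terms of $n$, and the $F_l$ are holomorphic and uniformly bounded for $|y|\leq t^{-1/4}$. Replace each $F_l$, and each $\zeta^2$, by its Taylor polynomial of degree $4N'$ at the origin. Since $|k_i|\leq t^2$ for $k_i\in X$, the error is at most $Ct^{N'}\bar f(z)$.
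\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phg}]
If $X$ contains $n_X$ photon momenta and $r_X$ electron momenta, put
$$
 (D_Xf)(z)=\theta^{6n_X+3r_X}f(\theta\cdot_Xz).
$$
These operators commute, and $\int D_Xf\,\d k\,\d p=D\int f\,\d k\,\d p$. Thus
\begin{equation}\label{eq:product}
 Q_J(D)^{2^{n+r}}\int f\,\d k\,\d p=\int\prod_XQ_J(D_X)f\,\d k\,\d p,
\end{equation}
where the product runs over all subsets $X$. Given $N'$, Lemma~\ref{lem:cut} provides an integer $J$, independent of $\theta$, such that $|Q_J(D_X)f(z)|\leq Ct^{N'}\bar f(z)$ whenever $X$ is a $t$-cut at $z$.

Put $t=\beta^{1/(n+r+1)}$. For every $z$, one of the $n+r+1$ intervals $(t^{l+1},t^l]$, $0\leq l\leq n+r$, contains none of the scales. So some $X$ is a $t$-cut at $z$. Expand the factors in \eqref{eq:product} that belong to the other subsets. The integrand becomes a finite linear combination of values $Q_J(D_X)f(z')$. Each $z'$ arises from $z$ by multiplying the variables by bounded nonnegative powers of $\theta$, so $X$ is a $Ct$-cut at $z'$. The integrand is thus at most $Ct^{N'}\sum\bar f(z')$, where the sum runs over a fixed finite family of such dilations.

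By \eqref{eq:majorant}, the expression \eqref{eq:product} is $\cO(\beta^{N'/(n+r+1)}(\rho\beta)^{-C_1})$. Apply $Q_{J'}(D)$ to \eqref{eq:integrals} at fixed $\rho$, with $J'$ so large that $Q_{J'}$ is divisible by all the polynomials just used. The constant $s_n$ is annihilated, and we get
$$
 |Q_{J'}(D)b_n(\beta)|\leq C\beta^{cN'}(\rho\beta)^{-C_1}+C\rho\beta^{-2C_0}
$$
for all $\rho\leq\frac18$. The exponents $c$, $C_0$, $C_1$ do not depend on $N'$. Choosing $\rho=\beta^{N+2C_0}$ and then $N'$ large, we obtain \eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorem}\label{S7}

At $g=0$ we have $s_0=0$, $m_0=\frac12$ and $b_0(\beta)=\beta^2/4$. The two series in part i) are given by \eqref{eq:series}. The value of $m_1$ follows by comparing \eqref{eq:bn} with Lemma~\ref{lem:b1}.

Put $r_n(\beta)=b_n(\beta)-\frac12m_n\beta^2$. By \eqref{eq:series} and \eqref{eq:bn},
\begin{equation}\label{eq:final}
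 \Sigma_0-\Sigma=\frac m2\beta^2+\sum_{n=1}^N\alpha^nr_n(\beta)+\cO(\alpha^{N+1}),
 \qquad r_n(\beta)=\cO(\beta^{4-\epsilon}).
\end{equation}
Take $N=5$. Since $\alpha\leq\beta$, the terms with $n\geq2$ and the remainder are $\cO(\alpha\beta^{5-\epsilon})$. Lemma~\ref{lem:b1} gives $r_1$, and \eqref{eq:main1} follows.

If $\zeta$ is smooth near the origin, Proposition~\ref{prop:phg} gives an asymptotic expansion $r_n(\beta)\sim\sum_j\beta^jp_{n,j}(\log\beta)$. Its terms with $j<4$ vanish by the bound in \eqref{eq:final}. If we keep the terms with $j\leq N-n$, the error in $\alpha^nr_n$ is $\cO(\alpha^n\beta^{N-n+1-\epsilon})=\cO(\alpha\beta^{N-\epsilon})$. This proves \eqref{eq:main2} and Theorem~\ref{thm:main}. Corollary~\ref{cor:main} follows by setting $\beta=\alpha$ and inserting the series for $m$. \qed

\appendix

\section{The first coefficient}\label{A1}

The function $b_1$ is the first order term obtained in \cite{HS}. We need its behaviour for small $\beta$, with an error bound.

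\begin{lem}\label{lem:b1}
For every $C^1$ cutoff and every $\epsilon>0$,
\begin{equation*}
\begin{split}
 b_1(\beta)={}&\frac{2\beta^2}{3\pi}\int_0^\infty\zeta^2(t)\Big(\frac1{1+t}+\frac{\gamma^2t^2}{(1+t)^3}\Big)\d t\\
 &-\frac{2\beta^4}{3\pi}\Big(\zeta(0)^2\log\frac4{k_0\beta^2}-d_\zeta\Big)+\cO(\beta^{5-\epsilon}).
\end{split}
\end{equation*}
\end{lem}

\begin{proof}
We rescale $x$ by $\beta$ and write $u=u_1$. By rotation invariance the photon momentum may be taken as $(0,0,t)$. Put
$$
 a=t+t^2,\quad Y=2t\beta P_3,\quad R=(\beta^2\cL+a)^{-1},\quad R_t=(\beta^2\cL+a-Y)^{-1}.
$$
The operator $R_t^{-1}$ is unitarily equivalent to $\beta^2\cL+t$, so $\|R_t\|\leq1/t$. If $\psi$ is even or odd, the resolvent identity gives
\begin{equation}\label{eq:parity}
 \bra\psi,R_t\psi\ket=\bra\psi,R\psi\ket+\bra YR\psi,R_tYR\psi\ket .
\end{equation}
Let $F_j(t)=\beta^2\bra P_ju,R_tP_ju\ket$. In second order perturbation theory, the cross terms between $A$ and $B$ vanish in the trace over the spin. Subtracting the result for the free electron and using \eqref{eq:parity} with $\psi=u$, we find
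\begin{equation}\label{eq:b1}
\begin{split}
 b_1(\beta)&=\frac1\pi\int_0^\infty t\zeta^2\Big[8F_1+2\gamma^2t^2\big(\bra u,R_tu\ket-a^{-1}\big)\Big]\d t\\
 &=\frac8\pi\int_0^\infty t\zeta^2\Big[F_1+\frac{\gamma^2t^2}{(1+t)^2}F_3\Big]\d t .
\end{split}
\end{equation}

Fix $0<s<\frac12$. From $u=(8\pi)^{-1/2}e^{-|x|/2}$ one finds that $P_ju$ lies in the Sobolev space $H^{1+s}$, and
$$
 \int\d\gn=\int\omega\,\d\gn=\frac14,\qquad\int\omega^{1+s}\d\gn<\infty .
$$
The numbers $c_j=\|P_3P_ju\|^2$ are $c_1=\frac1{48}$ and $c_3=\frac1{16}$. We claim that, for $0<t\leq\Lambda$,
\begin{equation}\label{eq:Fj}
 F_j(t)=\frac{\beta^2}3\int\frac{\d\gn(\omega)}{a+\beta^2\omega}
 +\frac{4t^2\beta^4}{a^3}\Big(c_j+\cO\big((\beta^2/t)^s\big)\Big).
\end{equation}
By \eqref{eq:parity}, this amounts to $\bra\varphi,aR_t\varphi\ket=c_j+\cO(\tilde a^{-s})$, where $\varphi=P_3\,aR\,P_ju$ and $\tilde a=a/\beta^2$. For $0\leq r\leq2$ the norm of $H^r$ is equivalent to $\|(\cL+1)^{r/2}\cdot\|$. By the spectral theorem $aR$ is uniformly bounded on these spaces, and
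$$
 \|1-aR\|_{H^{1+s}\to H^{1-s}}\leq C\tilde a^{-s},\qquad\|aR\|^2_{H^s\to H^1}\leq C(1+\tilde a)^{1-s}.
$$
Hence $\|\varphi\|_{H^s}\leq C$, $\|\varphi\|^2=c_j+\cO(\tilde a^{-s})$ and $\bra\varphi,(1-aR)\varphi\ket=\cO(\tilde a^{-s})$. Finally, \eqref{eq:parity} with $\psi=\varphi$ gives
$$
 0\leq\bra\varphi,a(R_t-R)\varphi\ket\leq C\beta^2\|aR\varphi\|_{H^1}^2\leq C\beta^2(1+\tilde a)^{1-s}\leq C\tilde a^{-s},
$$
because $\beta^2(1+\tilde a)\leq C$. This proves \eqref{eq:Fj}.

The first term of $F_1$ contributes to \eqref{eq:b1} the amount
$$
 \frac{2\beta^2}{3\pi}\int_0^\infty\frac{\zeta^2\,\d t}{1+t}-\frac{8\beta^4}{3\pi}\int\omega\,I(\beta^2\omega)\,\d\gn(\omega),
 \qquad I(y)=\int_0^\infty\frac{\phi(t)\,\d t}{t+y/(1+t)},
$$
where $\phi=\zeta^2/(1+t)^2$. Replacing the last denominator by $t+y$ changes the integrand by at most $C(y/t)^s$. An integration by parts then gives, for all $y>0$,
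$$
 I(y)=-\zeta(0)^2\log y-\int_0^\infty\phi'(t)\log t\,\d t+\cO(y^s).
$$
This yields the logarithmic term and the first term of $d_\zeta$. In the first term of $F_3$ we use
$$
 \int\frac{\d\gn(\omega)}{a+\beta^2\omega}=\frac1{4a}-\frac{\beta^2}{4a^2}+\cO(\beta^{2+2s}a^{-2-s}).
$$
Up to $\cO(\beta^{4+2s})$, the remaining contributions to \eqref{eq:b1} are therefore
$$
 \frac2{3\pi}\int_0^\infty\zeta^2\left[\frac{\beta^4}{(1+t)^3}
 +\gamma^2\Big(\frac{t^2\beta^2}{(1+t)^3}-\frac{t\beta^4}{(1+t)^4}+\frac{3t^2\beta^4}{(1+t)^5}\Big)\right]\d t .
$$
Adding up and taking $s$ close to $\frac12$ completes the proof.
\end{proof}

The same formulas show that $C^1$ regularity does not suffice for a complete expansion.

\begin{prop}\label{prop:counter}
There are a $C^1$ cutoff and $Z\in\{1,\dots,8\}$ for which $\Sigma_0-\Sigma$ is not, up to $\cO(\alpha^8)$, a finite linear combination of $\alpha^j(\log\alpha)^l$ with integers $j$ and $l\geq0$.
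\end{prop}

\begin{proof}
Assume the contrary, and take $\theta=\frac12$ in the notation of Section~\ref{S6}. By \eqref{eq:series}, $\Sigma_0-\Sigma=\sum_{n<8}Z^{-n}\beta^nb_n(\beta)+\cO(\beta^8)$. Solving this Vandermonde system, we find for each cutoff an integer $J$ with $Q_J(D)b_1=\cO(\beta^7)$.

By \eqref{eq:b1}, $b_1=b_1(\beta;\phi)$ is a continuous linear functional of $\phi=\zeta^2$. Every $C^1$ function $\phi$ supported in $[0,1]$ is a difference of two squares of cutoffs. By Baire's theorem there are $J$, $C$, $\beta_0$ such that $|Q_J(D)b_1(\beta;\phi)|\leq C\beta^7\|\phi\|_{C^1}$ for all such $\phi$ and all $\beta\leq\beta_0$.

Take $\phi_\beta(t)=\beta^2\phi_0(t/\beta^2)$ with $\phi_0\in C_c^\infty(0,\infty)$. These functions are bounded in $C^1$. By \eqref{eq:b1} and \eqref{eq:Fj}, for each $y>0$,
$$
 \lim_{\beta\to0}\beta^{-6}b_1(y\beta;\phi_\beta)=\frac8{3\pi}\int t\phi_0(t)\,G(t/y^2)\,\d t,
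 \qquad G(t)=\int\frac{\d\gn(\omega)}{t+\omega}.
$$
Hence $Q_J(D)$ annihilates $y\mapsto G(1/y^2)$. So the sequence $G(4^l)$, $l\in\Z$, solves a linear recurrence with positive characteristic roots. It is bounded, since $\gn$ is supported in $[\frac3{16},\infty)$, and is therefore constant. But $G$ is strictly decreasing.
\end{proof}

\section{Technical results}\label{A2}

\begin{lem}\label{lem:Theta}
The function \eqref{eq:Theta} extends holomorphically to $\Re\nu<2$, $\Re w>0$. For $|w|<\frac12$ it equals $\Theta_0+\Theta_1w^2\log w$, where $\Theta_0$ and $\Theta_1$ are holomorphic in $\Re\nu<2$, $|w|<\frac12$.
\end{lem}

\begin{proof}
For $\Re w>0$ the denominator in \eqref{eq:Theta} does not vanish. After subtracting $\int_0^1r^{-\nu}\d r=1/(1-\nu)$, the integral converges for $\Re\nu<2$. The factor $1-\nu^2$ removes the pole. By the same argument, the part $r\leq\frac12$ of the integral contributes a function holomorphic for $|w|<\frac12$.

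In the part $r\geq\frac12$ we put $r=e^{-x}$ and $y=2\sinh(x/2)$. It becomes
$$
 \int_0^{y_1}\frac{f_0(y^2)+yf_1(y^2)}{y^2+w^2}\,\d y,\qquad y_1=2^{-1/2}.
$$
Here the numerator is $e^{\nu x}/\cosh(x/2)$, split into its even and odd parts in $y$. It is entire in $\nu$ and holomorphic for $|y|<2$. Replacing $f_i(y^2)$ by $f_i(-w^2)$ changes the integral by a holomorphic function, and leaves
$$
 \frac{f_0(-w^2)}w\Big(\frac\pi2-\arctan\frac w{y_1}\Big)+f_1(-w^2)\Big(\frac12\log(y_1^2+w^2)-\log w\Big).
$$
After multiplication by $w^2$ this has the required form.
\end{proof}

\begin{lem}\label{lem:difference}
Let $f$ be bounded on $(0,\beta_0]$, and let $N$, $J$ be integers. Suppose that $Q_J(D)f=\cO(\beta^{N+1/2})$ for every $\theta\in(0,1)$. Then $f$ is, up to $\cO(\beta^{N+1/2})$, a finite linear combination of $\beta^j(\log\beta)^l$ with integers $j\leq N$ and $l\geq0$.
\end{lem}

\begin{proof}
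Fix $\theta$. Let $\mathcal A$ be the space of finite sums of terms $\beta^j(\log\beta)^lc(\log\beta)$, with integers $j\leq N$, $l\geq0$, and bounded functions $c$ of period $|\log\theta|$. Each operator $D-\theta^j$ maps $\mathcal A$ onto itself.

Suppose that $F$ is locally bounded and $(D-\theta^j)F=r$ with $r=\cO(\beta^{N+1/2})$. If $j>N$, iterating $F(\theta\beta)=\theta^jF(\beta)+r(\beta)$ gives $F=\cO(\beta^{N+1/2})$. If $j\leq N$, then
$$
 -\sum_{l\geq0}\theta^{-j(l+1)}r(\theta^l\beta)=\cO(\beta^{N+1/2})
$$
solves the same equation, so it differs from $F$ by an element of $\mathcal A$. Removing the factors of $Q_J$ one at a time, we get $f\in\mathcal A+\cO(\beta^{N+1/2})$.

It remains to see that the periodic coefficients are constant. Compare the representations for two values $\theta$, $\theta'$, starting with the largest function $\beta^j|\log\beta|^l$ that occurs in either. Its coefficients $c$, $c'$ satisfy $c(x)-c'(x)\to0$ as $x\to-\infty$. The periodic function $c(x+\log\theta')-c(x)$ then tends to zero, and so vanishes. Hence $c-c'$ is periodic and vanishes too. By induction all coefficients agree and have both periods. Since $\theta'$ is arbitrary, they are constant.
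\end{proof}

\end{document}
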